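\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Almost orthogonal submatrices]{A short proof of Rudelson's theorem\\
on almost orthogonal submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times M$ matrix, $2\le n<M$, with orthonormal rows and with
columns of length at most $t\sqrt{n/M}$. Rudelson showed that some set $I$ of
at most $Ct^2\e^{-2}n\log n$ columns satisfies
\[
(1-\e)\nor{x}\le \sqrt{M/|I|}\,\nor{R_IA^Tx}\le(1+\e)\nor{x}
\qquad (x\in\R^n),
\]
where $R_I$ is the coordinate projection. We give a short self-contained proof,
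which also allows $|I|$ to be prescribed. It exchanges one element of a random
set and applies the Cauchy--Schwarz inequality to scalar random variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an $n\times M$ matrix with orthonormal rows and let $\e>0$. Kashin
and Tzafriri \cite{KT} asked how small a set $I\subset\{1,\dots,M\}$ can be if
\begin{equation}\label{goal}
(1-\e)\nor{x}\le \sqrt{\frac{M}{|I|}}\,\nor{R_IA^Tx}\le(1+\e)\nor{x}
\qquad\text{for all }x\in\R^n .
\end{equation}
The projection $R_I$ keeps the coordinates in $I$, and $\nor{\cdot}$ stands for
the Euclidean norm of a vector or the operator norm of a matrix. For matrices
with entries $\pm1/\sqrt M$ they obtained $|I|\le C\e^{-4}n^2\log n$. Rudelson
\cite{R1} assumed only that
\begin{equation}\label{cols}
\text{every column of $A$ has norm at most } t\sqrt{n/M},
\end{equation}
and gave the bound
\begin{equation}\label{rud}
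|I|\le C\,\frac{t^2}{\e^2}\,n\log n .
\end{equation}
His proof halves the set of columns repeatedly and controls each step by a
majorizing measure.

Later proofs replace the majorizing measure by an inequality for non-commuting
matrices. One route \cite{R2} is to symmetrize, apply the non-commutative
Khintchine inequality, and solve the resulting inequality for the expected
error. Elementary proofs of the Khintchine inequality needed there are given in
\cite{O,MJCFT,T2}. A second route bounds the trace of a matrix exponential by
the Golden--Thompson inequality \cite{AW} or by Lieb's concavity theorem
\cite{T1}; see \cite{I} for a greedy version. Both routes work with independent
summands, so one must also deal with repeated columns \cite{GN} or with the
fluctuations of $|I|$. The method of exchangeable pairs \cite{MJCFT} allows
dependent summands and rests on a mean value trace inequality.

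The logarithm in \eqref{rud} can be removed by allowing weights \cite{BSS}, or
by using the much harder solution of the Kadison--Singer problem
\cite{MSS}; see \cite{FY}. Our aim is only to make \eqref{rud} easy. We prove
it in the following form.

\begin{theorem}
Let $2\le n<M$, $t\ge1$ and $\e>0$. Let $A$ be an $n\times M$ matrix with
orthonormal rows which satisfies \eqref{cols}, and put
\[
N=100\,\frac{t^2}{\e^2}\,n\log_2 n .
\]
Then for every integer $k$ with $\min(N,M)\le k\le M$ there is a set
$I\subset\{1,\dots,M\}$ of cardinality $k$ for which \eqref{goal} holds.
\end{theorem}

The least admissible $k$ is at most $\max(1,2N)$. This gives \eqref{rud} with
$C=200/\log2$ whenever that bound allows a nonempty set. For $n=1$ the same
proof works with $\log_2n$ replaced by $1$.

The proof uses no trace or Khintchine inequality, no symmetrization, and no
passage through an independent model. For a fixed vector $x$ and a random
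$k$-element set $I$, the square of the middle term of \eqref{goal} has mean
exactly $\nor{x}^2$. This remains nearly true if $x$ depends on $I$, provided
that $x$ changes little, on average, when one element of $I$ is exchanged.
Polynomials of low degree in the indicator of $I$ have this property. By the
power method, it is enough to test polynomials of degree $\log_2 n$.

The ingredients have precedents. Moments of a random matrix are bounded through
its action on subspaces of low degree by Heidary \cite{H}, for sparse
embeddings, and by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang
\cite{BKNPW}, for strengthened Khintchine inequalities. These papers, which work
in Fock spaces, are the closest to ours. Exchanging one element is a standard
coupling in Stein's method, applied to matrices in \cite{MJCFT}. Its use to
compare a sample mean with a true mean is the stability argument of learning
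theory \cite{BE}. Lemma~\ref{swap} is a crude consequence of the known spectrum
of the Bernoulli--Laplace model \cite{DS}; we prove it directly. What we have
not seen elsewhere is the use of the two identities \eqref{before} and
\eqref{after} to bound the sampling error on polynomials. They make orthogonal
expansions and creation and annihilation operators unnecessary, and they give
both sides of \eqref{goal} at once for sets of a fixed size.

The argument also shows that most sets are good.

\begin{corollary}
Let $A$ and $\e$ be as in the Theorem, and let $p,k$ be positive integers with
$100\,t^2\e^{-2}np\le k\le M$. Then the proportion of $k$-element sets $I$
violating \eqref{goal} is at most $n\,4^{-p}$.
\end{corollary}

\section{Selection of a random subset}

Let $u_1,\dots,u_M\in\R^n$ be the columns of $\sqrt M\,A$. The assumptions on
$A$ say that
\begin{equation}\label{iso}
\frac1M\sum_{j=1}^M\ip{u_j}{x}\ip{u_j}{y}=\ip{x}{y}\quad(x,y\in\R^n),
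\qquad \nor{u_j}^2\le t^2n\quad(1\le j\le M).
\end{equation}
Fix $1\le k\le M$, and let $I$ be uniformly distributed on the family $\Omega$
of $k$-element subsets of $\{1,\dots,M\}$. The sampling error is the symmetric
matrix
\[
X(I)=\frac1k\sum_{j\in I}u_ju_j^T-\mathrm{Id}.
\]
Everything follows from one moment estimate, proved in Section~3.

\begin{lemma}\label{moment}
Let $p\ge1$ be an integer and let $\eta=2t\sqrt{np/k}$. Then
\[
\E\nor{X(I)}^{2p}\le n\,(2\eta+\eta^2)^{2p}.
\]
\end{lemma}

\begin{proof}[Proof of the Corollary and the Theorem]
The assumption of the Corollary gives $\eta\le\e/5$. If $I$ violates
\eqref{goal}, then for some unit vector $x$ the number
$s=\sqrt{M/k}\,\nor{R_IA^Tx}$ satisfies $|s-1|>\e$. Since
$s+1\ge\max(1,|s-1|)$,
\[
\nor{X(I)}\ge|\ip{X(I)x}{x}|=|s^2-1|>\max(\e,\e^2)\ge2(2\eta+\eta^2).
\]
By Lemma~\ref{moment} and Markov's inequality, this has probability at most
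$n\,4^{-p}$. The Corollary follows.

The Theorem is trivial for $k=M$. Otherwise $k\ge N$, so the Corollary applies
with $p=\lfloor\log_2n\rfloor$. As $n<2^{p+1}\le4^p$, some $I\in\Omega$
satisfies \eqref{goal}.
\end{proof}

\begin{remark}
The logarithm enters only through the requirement $n<4^p$. It is known to be
necessary for a randomly selected set; see \cite{KT,R1}.
\end{remark}

\section{Exchanging one element}

For functions $f,g:\Omega\to\R^n$ put $(f,g)=\E\ip{f(I)}{g(I)}$ and
$\nor{f}_2^2=(f,f)$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and
let $F_p$ be the linear span of the \emph{monomials}
\begin{equation}\label{mono}
I\mapsto\pm\mathbf 1_{\{J\subset I\}}\,e_i,
\qquad J\subset\{1,\dots,M\},\quad |J|\le p,\quad 1\le i\le n .
\end{equation}
Write $Xf$ for the function $I\mapsto X(I)f(I)$. The entries of $X(I)$ are
affine functions of the indicators $\mathbf 1_{\{j\in I\}}$, so
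$XF_d\subset F_{d+1}$ for all $d\ge0$.

For a transposition $\tau$ of $\{1,\dots,M\}$ put $f^\tau(I)=f(\tau I)$. Sums
over $\tau$ run over all transpositions.

\begin{lemma}\label{swap}
If $f\in F_p$, then $\sum_\tau\nor{f-f^\tau}_2^2\le4pM\nor{f}_2^2$.
\end{lemma}

\begin{proof}
Each map $f\mapsto f^\tau$ is an isometric involution. Hence the operator
$Lf=\sum_\tau(f-f^\tau)$ is self-adjoint, and the sum in the lemma equals
$2(Lf,f)$.

Let $K$ be the convex hull of the monomials \eqref{mono}. It is the unit ball of
a norm on $F_p$. A transposition $\tau$ acts on a monomial by replacing $J$ with
$\tau J$, and $\tau J\ne J$ for at most $pM$ transpositions. Therefore
$LK\subset2pM\cdot K$. So $L$ preserves $F_p$, and its eigenvalues on $F_p$ are
at most $2pM$. Since $L$ is self-adjoint, $(Lf,f)\le2pM\nor{f}_2^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{moment}]
Choose $j\in\{1,\dots,M\}$ uniformly and independently of $I$. If $j\in I$, put
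$I'=I$. Otherwise obtain $I'$ from $I$ by replacing a uniformly chosen element
with $j$. For $f\in F_p$ consider the scalar random variables
\[
Y_f=\ip{u_j}{f(I)},\qquad Z_f=\ip{u_j}{f(I')-f(I)} .
\]
Let $f,g\in F_p$. Since $j$ is independent of $I$, \eqref{iso} gives
\begin{equation}\label{before}
\E Y_fY_g=(f,g).
\end{equation}
The law of $(I',j)$ is invariant under permutations of $\{1,\dots,M\}$, and
$j\in I'$ always. So $I'$ is uniform on $\Omega$ and, given $I'$, the index $j$
is uniform on $I'$. Thus
\begin{equation}\label{after}
\E(Y_f+Z_f)(Y_g+Z_g)
=\E\frac1k\sum_{l\in I'}\ip{u_l}{f(I')}\ip{u_l}{g(I')}=(f,g)+(Xf,g).
\end{equation}
Given $I$, each set $\tau I\ne I$ comes from exactly one transposition and
occurs as $I'$ with probability $1/(kM)$. By \eqref{iso} and Lemma~\ref{swap},
\begin{equation}\label{small}
\E Z_f^2\le t^2n\,\E\nor{f(I')-f(I)}^2
=\frac{t^2n}{kM}\sum_\tau\nor{f-f^\tau}_2^2\le\eta^2\nor{f}_2^2 .
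\end{equation}
Subtract \eqref{before} from \eqref{after}. The Cauchy--Schwarz inequality,
\eqref{small} and $\E Y_f^2=\nor{f}_2^2$ yield
\[
(Xf,g)=\E(Y_fZ_g+Z_fY_g+Z_fZ_g)\le(2\eta+\eta^2)\nor{f}_2\nor{g}_2 .
\]
If $f\in F_{p-1}$, we may take $g=Xf$, and we get
$\nor{Xf}_2\le(2\eta+\eta^2)\nor{f}_2$. Apply this to the functions
$e_i,Xe_i,\dots,X^{p-1}e_i$, all of which lie in $F_{p-1}$. It follows that
$\nor{X^pe_i}_2\le(2\eta+\eta^2)^p$. Finally, $X(I)$ is symmetric, so
\[
\E\nor{X(I)}^{2p}=\E\nor{X(I)^p}^2\le\sum_{i=1}^n\nor{X^pe_i}_2^2
\le n\,(2\eta+\eta^2)^{2p}. \qedhere
\]
\end{proof}

\begin{thebibliography}{BKNPW}

\bibitem[AW]{AW} R.~Ahlswede and A.~Winter, \emph{Strong converse for
identification via quantum channels}, IEEE Trans. Inform. Theory \textbf{48}
(2002), 569--579.

\bibitem[BKNPW]{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac,
L.~Pesenti and R.~Wang, \emph{Matrix concentration and equivalent operators on
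Fock spaces}, arXiv:2610.01982.

\bibitem[BSS]{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava,
\emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012),
1704--1721.

\bibitem[BE]{BE} O.~Bousquet and A.~Elisseeff, \emph{Stability and
generalization}, J. Mach. Learn. Res. \textbf{2} (2002), 499--526.

\bibitem[DS]{DS} P.~Diaconis and M.~Shahshahani, \emph{Time to reach
stationarity in the Bernoulli--Laplace diffusion model}, SIAM J. Math. Anal.
\textbf{18} (1987), 208--218.

\bibitem[FY]{FY} O.~Friedland and P.~Youssef, \emph{Approximating matrices and
convex bodies through Kadison--Singer}, arXiv:1605.03861.

\bibitem[GN]{GN} D.~Gross and V.~Nesme, \emph{Note on sampling without replacing
from a finite collection of matrices}, arXiv:1001.2738.

\bibitem[H]{H} D.~Heidary, \emph{SparseStack is an optimal oblivious subspace
embedding}, arXiv:2609.02978.

\bibitem[I]{I} G.~Ivanov, \emph{Greedy sparsifications of sums of positive
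semidefinite matrices}, arXiv:2604.06439.

\bibitem[KT]{KT} B.~Kashin and L.~Tzafriri, \emph{Some remarks on the
restriction of operators to coordinate subspaces}, preprint.

\bibitem[MJCFT]{MJCFT} L.~Mackey, M.~I. Jordan, R.~Y. Chen, B.~Farrell and
J.~A. Tropp, \emph{Matrix concentration inequalities via the method of
exchangeable pairs}, Ann. Probab. \textbf{42} (2014), 906--945.

\bibitem[MSS]{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava,
\emph{Interlacing families II: Mixed characteristic polynomials and the
Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

\bibitem[O]{O} R.~I. Oliveira, \emph{Sums of random Hermitian matrices and an
inequality by Rudelson}, Electron. Commun. Probab. \textbf{15} (2010), 203--212.

\bibitem[R1]{R1} M.~Rudelson, \emph{Almost orthogonal submatrices of an
orthogonal matrix}, arXiv:math/9606213; Israel J. Math. \textbf{111} (1999),
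143--155.

\bibitem[R2]{R2} M.~Rudelson, \emph{Random vectors in the isotropic position},
J. Funct. Anal. \textbf{164} (1999), 60--72.

\bibitem[T1]{T1} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random
matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem[T2]{T2} J.~A. Tropp, \emph{The expected norm of a sum of independent
random matrices: an elementary approach}, arXiv:1506.04711.

\end{thebibliography}

\end{document}
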